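\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\gt{g_4^{\rm top}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The optimal Alexander polynomial bound]{The optimal Alexander polynomial bound for the topological slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Feller, the topological slice genus of a knot is at most half the degree of its Alexander polynomial. We find the best possible bound: for every Alexander polynomial $\Delta$, we compute the largest topological slice genus of a knot with polynomial $\Delta$. It is determined by the roots of $\Delta$ on the unit circle, the largest multiplicity of a point on the arithmetic curve $\Delta=0$, and explicit arithmetic correction terms.
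\end{abstract}
\maketitle

\section{Introduction}
Write $\gt(K)$ for the \emph{topological slice genus} of a knot $K\subset S^3$, the least genus of an oriented locally flat surface in $B^4$ bounded by $K$. Freedman~\cite{Fr} showed that it vanishes if the Alexander polynomial $\Delta_K$ is $1$, and Feller~\cite{Fe} deduced that $2\gt(K)\leq\deg(\Delta_K)$ for all $K$. The strongest inequality of this kind is $\gt(K)\le G(\Delta_K)$, where
\[G(\Delta)=\max\{\gt(K)\mid \Delta_K=\Delta\}.\]
We compute the function $G$.

Let $\Lambda=\Z[t^{\pm1}]$, with involution $\bar t=t^{-1}$. The fixed ring is $R=\Z[x]$, where $x=t+2+t^{-1}$. Arguments of polynomials in $R$ are always values of $t$. The Alexander polynomials of knots are the $\Delta\in R$ with $\Delta(1)=1$, and we normalize their symmetric factors in the same way. For a maximal ideal $\m\subset\Lambda$, let $\ord_\m\Delta$ be the largest $k$ with $\Delta\in\m^k$, and put
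\[m(\Delta)=\max_\m\,\ord_\m\Delta.\]

\begin{thm}\label{thm:main}
For every Alexander polynomial $\Delta$,
\[G(\Delta)=\max\left\{c(\Delta),\ \left\lceil \frac{m(\Delta)}2\right\rceil+\varepsilon(\Delta)\right\}.\]
\end{thm}

Here $c(\Delta)$ is at most half the number of roots of $\Delta$ on the unit circle, and $\varepsilon(\Delta)\in\{0,1\}$ vanishes if $m(\Delta)$ is odd. Both are read off from factorizations of $\Delta$, as follows.

\smallskip\noindent\emph{The number $c(\Delta)$.}
Let $\pi$ be a symmetric factor of $\Delta$ that is irreducible in $\Lambda$. A \emph{branch} of $\pi$ is an irreducible factor of $\pi$ over some $\Q_q$ whose set of roots is closed under inversion. Such a root $\alpha$ is a $q$-adic unit, and the kernel of $\Lambda\to\overline{\F}_q$, $t\mapsto\alpha$, is the \emph{center} of the branch. Let $\cG$ be the graph whose vertices are the factors $\pi$ and the centers, with one edge for each branch, joining its factor to its center. For a connected component $C$, let $\Delta_C$ be the product of its factors, with the multiplicities they have in $\Delta$. Call $C$ \emph{closed} if it contains no vertex $(q,t+1)$. Only the primes dividing $\Delta(-1)$ or the resultant of two distinct factors matter here.

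List the roots of $\Delta$ on the upper half of $S^1$, with multiplicity, by increasing argument. For each closed $C$ such that the number of entries belonging to $\Delta_C$ is $2$ modulo $4$, give the last of these entries the weight $-1$. Give all other entries the weight $1$. Then $c(\Delta)\ge0$ is the largest total weight of an initial segment of the list.

\smallskip\noindent\emph{The number $\varepsilon(\Delta)$.}
Let $p$ be an odd prime. For $0\neq h=\sum b_jx^j\in R$, one has $\ord_{(p,t+1)}h=\min_j(2j+v_p(b_j))$. Take the largest $j$ attaining this minimum, and let $\ell_p(h)$ be the Legendre symbol of $b_j/p^{v_p(b_j)}$ modulo $p$. Form a graph $\cG_p$ from $\cG$ by removing the vertex $(p,t+1)$ and adding the closed points of $\mathbb{P}^1_{\F_p}$. A branch with center $(p,t+1)$ and root $\alpha$ now ends at the reduction of
\[\frac{1+\alpha}{p(1-\alpha)}.\]
The \emph{free} vertices of $\cG_p$ are $0\in\mathbb{P}^1$, the vertices $(q,t+1)$, and the factors with a root on $S^1$. A component of $\cG_p$ is \emph{closed} if it has no free vertex. Let $C_\infty$ be the component of $\infty$.

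Set $\varepsilon(\Delta)=1$ if $m=m(\Delta)$ is positive and even and at least one of the following holds. Otherwise set $\varepsilon(\Delta)=0$.
\begin{enumerate}[(a)]
\item There is an irreducible $\pi\in R$ with $\pi^m\mid\Delta$ such that some projective $\Lambda/\pi$-module of rank one carries a nonsingular Hermitian form not isometric to $\langle1\rangle$.
\item There is an odd prime $p$ with $\ord_{(p,t+1)}\Delta=m$ such that
\begin{itemize}
\item $\ell_p(\Delta_C)=1$ for all closed components $C\neq C_\infty$ of $\cG_p$, and
\item $C_\infty$ is not closed or $\ell_p(\Delta/\Delta_{C_\infty})=-1$.
\end{itemize}
\end{enumerate}

\smallskip
The proof passes through the \emph{$\Z$-slice genus} $g_\Z\geq\gt$, for which one only allows surfaces whose complement has fundamental group $\Z$. Let $K$ have Seifert matrix $M$, Alexander module $H$ and Blanchfield pairing $\Bl$. For $\omega\in S^1\setminus\{1\}$, let $\sigma_\omega$ and $\eta_\omega$ be the signature and nullity of $(1-\omega)M+(1-\bar\omega)M^T$. Let $\nu_\m$ be $\dim_{\Lambda/\m}H/\m H$, increased by one if $\m=(p,t+1)$ with $p$ odd and the nondegenerate part of $M+M^T$ modulo $p$ is not hyperbolic. Put $\nu(K)=\max_\m\nu_\m$. These numbers depend only on the $S$-equivalence class of $M$. We deduce Theorem~\ref{thm:main} from three propositions.

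\begin{prop}\label{prop:crit}
For $g\geq1$, one has $g_\Z(K)\leq g$ if and only if the following hold.
\begin{enumerate}[\rm(i)]
\item $|\sigma_\omega|+\eta_\omega\leq 2g$ for all $\omega$.
\item $\nu(K)\leq2g$.
\item Let $f$ be the product of the irreducible $\pi\in R$ for which $H/\pi H$ has rank $2g$ over $\Lambda/\pi$. The $\Lambda/f$-valued form $(-1)^g\Delta_K\det(\Bl(v_i,v_j'))$ on $\bigwedge^{2g}(H/fH)$ is isometric to $\langle1\rangle$. (This is vacuous if $f=1$.)
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:poly}
Let $\Delta\neq1$ and $m=m(\Delta)$. Let $K$ range over the knots with Alexander polynomial $\Delta$.
\begin{enumerate}[\rm(1)]
\item The maximum of $|\sigma_\omega|+\eta_\omega$ over all $K$ and $\omega$ is $2c(\Delta)$.
\item The maximum of $\nu(K)$ is $m$ or $m+1$.
\item If $m$ is even, the latter maximum is $m+1$ if and only if {\rm(b)} holds.
\end{enumerate}
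\end{prop}

\begin{prop}\label{prop:top}
Every Seifert matrix is realized by a knot with $\gt=g_\Z$.
\end{prop}

We use the following theorem of Feller and Lewark~\cite[Theorem~1.1]{FL2}, which rests on Freedman's work.
\begin{quote}
(FL)\quad $g_\Z(K)\leq g$ if and only if $\Bl$ is presented by a Hermitian $2g\times2g$-matrix $B$ over $\Lambda$ such that $B(1)$ has signature zero.
\end{quote}
In particular, $g_\Z$ depends only on the Seifert matrix, and it vanishes exactly when $\Delta_K=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\Delta\neq1$. Let $m=m(\Delta)$, and let $g\geq1$ be the right-hand side of the formula. By Proposition~\ref{prop:top}, $G(\Delta)$ is the maximum of $g_\Z$ over the knots with polynomial $\Delta$.

Every such knot satisfies (i) and (ii) by Proposition~\ref{prop:poly}. Suppose that $f\neq1$ in (iii). Since $f^{2g}\mid\Delta$ and $m\leq2g$, we have $m=2g$, and the irreducible factors of $f$ in $R$ are pairwise comaximal. Moreover $\varepsilon(\Delta)=0$, so (a) fails. Hence (iii) holds, and $G(\Delta)\leq g$.

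Conversely, Propositions~\ref{prop:crit} and~\ref{prop:poly} give $G(\Delta)\geq\max\{c(\Delta),\lceil m/2\rceil\}$. They also give $G(\Delta)>m/2$ if $m$ is even and (b) holds. Suppose finally that $m$ is even and (a) holds, and write $\Delta=\pi^m\Delta'$. Every nonsingular Hermitian $\Q(t)/\Lambda$-valued pairing on a finitely generated $\Z$-torsion-free $\Lambda$-module on which $1-t$ is invertible is the Blanchfield pairing of a knot~\cite{Le,Tr}. So for each nonsingular rank one form $\beta$ over $\Lambda/\pi$ there is a knot $K_\beta$ with pairing $\beta/\pi$. Take the connected sum of $K_\beta$, of $m-1$ copies of $K_{\langle1\rangle}$, and of a knot with polynomial $\Delta'$. If this sum has $g_\Z\leq m/2$, then (iii) gives $(-1)^{m/2}\Delta'\beta\cong\langle1\rangle$ over $\Lambda/\pi$. This holds for at most one isometry class $\beta$, and there are at least two. Thus $G(\Delta)>m/2$.
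\end{proof}

The closest earlier results are those of Feller and Lewark~\cite{FL1,FL2}, who refined Feller's inequality to $2\gt\le 2g_\Z\leq\deg(\Delta_K)$ and proved (FL). Their description of $g_\Z$ is a minimum over infinitely many matrices. Borodzik and Friedl~\cite{BF2} solved the analogous minimization problem over $\mathbb{R}[t^{\pm1}]$, and Borodzik and Politarczyk~\cite{BP} treat integral presentations of size one by means of the Hasse norm theorem. Our proof of Proposition~\ref{prop:crit} borrows Nikulin's use of embeddings into unimodular lattices~\cite{Ni}. The graph $\cG$ and the local-global method behind Proposition~\ref{prop:poly}(1) are adapted from Bayer-Fluckiger's work on the signatures of knots with a given Alexander polynomial~\cite{Ba1,Ba2}; see also Stoltzfus~\cite{St}. Proposition~\ref{prop:top} uses the satellite method of Gilmer~\cite{Gi}, Cha~\cite{Ch1}, and Cha, Miller and Powell~\cite{CMP}.

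\section{Applications}
The degree bound turns out to be attained only for special polynomials.

\begin{corollary}\label{cor}
Suppose that $\Delta_K$ has degree $2d$ and has $2r$ roots on $S^1$, counted with multiplicity. Then
\[\gt(K)\leq\max\{r,\lfloor m(\Delta_K)/2\rfloor+1\}.\]
If $\gt(K)=d\geq3$, then all roots of $\Delta_K$ lie on $S^1$, or $p^{2d-2}$ divides $\Delta_K(-1)$ for some prime $p$.
\end{corollary}
\begin{proof}
The inequality follows from Theorem~\ref{thm:main}. If $\gt(K)=d\ge3$ and $r<d$, it gives $\ord_\m\Delta_K\geq2d-2>d$ for some $\m$, of residue characteristic $p$ say. The class $\alpha\neq1$ of $t$ in $\Lambda/\m$ and its inverse are roots of $\Delta_K\bmod p$ of multiplicity greater than $d$. So they coincide, and $\m=(p,t+1)$. Now set $t=-1$.
\end{proof}

\begin{example}
Let $\Delta=3-t^d-t^{-d}$, where $d$ is a power of $3$. It has no root on $S^1$ and is separable modulo all primes except $3$ and $5$. The only maximal ideal containing $3$ and $\Delta$ is $(3,t^2+1)$, and $\Delta(i)=3$. Also $\Delta=5-t^{-d}(t^d+1)^2$. It follows that $m(\Delta)=1$, and so $G(\Delta)=1$. The degree bound is $d$.
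\end{example}

\begin{example}
All roots of $\Delta=t^2-1+t^{-2}$ lie on $S^1$, and $m(\Delta)=1$ because $\Lambda/\Delta=\Z[\zeta_{12}]$ is regular. As $\Delta(-1)=1$, the only component of $\cG$ is closed. The weights are $1,-1$, so $G(\Delta)=1$.
\end{example}

\begin{example}
For every $k\geq1$,
\[G\big((3-t-t^{-1})^{2k}\big)=k\qquad\text{and}\qquad G\big((11-5t-5t^{-1})^{2k}\big)=k+1.\]
In both cases $c=0$ and $m=2k$. In the first, $\Lambda/\pi=\Z[\frac{1+\sqrt5}2]$ is a principal ideal domain with a unit of norm $-1$, so (a) fails. So does (b): the only candidate is $p=5$, for which $C_\infty$ is closed and $\Delta_{C_\infty}=\Delta$. In the second case (a) holds, since $-1$ is not a norm from $\Q(\sqrt{21})$.
\end{example}

\section{Proof of Proposition~\ref{prop:crit}}
The plan is to add rows and columns to a presentation matrix of $\Bl$, lowering its corank at each step, until it embeds in a unimodular lattice. Its orthogonal complement will be the matrix required by (FL).

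We write $L^\#$ for the dual of a lattice $L$. Duals of finitely generated $\Lambda$-modules are projective, since $\Lambda$ is regular of dimension two, and finitely generated projective $\Lambda$-modules are free~\cite{Sw}. Sign and conjugation conventions for $\Bl$ do not affect (FL) or (iii).

Let $M$ have size $2h$. By~\cite[Proposition~2.1]{BF1}, $\Bl$ is presented by a Hermitian $2h\times2h$-matrix $A$ that is congruent to $(1-t)M+(1-\bar t)M^T$ over $\Lambda[(1-t)^{-1}]$, with $A(1)$ unimodular of signature zero. Thus $\det A=(-1)^h\Delta_K$. Put $r=h+g$ and $\delta=(-1)^r$.

A \emph{point} is a maximal ideal $\n$ of $R$. It is \emph{ramified} if it contains $x(x-4)$. Otherwise $\Lambda/\n\Lambda$ is a quadratic \'etale algebra over the finite field $R/\n$, so its norm is surjective. The corank of a Hermitian matrix at a prime of $R$ is its corank over the residue field of any prime of $\Lambda$ above it. A \emph{completion} of a Hermitian matrix $A'$ is a Hermitian $2r\times2r$-matrix with upper left block $A'$. Consider the following conditions on $A'$.
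\begin{itemize}
\item[(R)] For each $\omega\in S^1$, the matrix $A'(\omega)$ has at most $r$ non-negative and at most $r$ non-positive eigenvalues. Equivalently, it has a nonsingular completion of signature zero.
\item[(L)] For each point $\n$, some completion of $A'$ has determinant $\delta$ modulo $\n$.
\item[(C)] Some completion of $A'$ has determinant $\delta$ modulo $f$.
\end{itemize}

\begin{lemma}\label{lem:local}
Let $A'$ have size $2r-k$ with $k\geq1$, and corank $j$ at $\n$. Then {\rm(L)} holds at $\n$ if $j<k$, and fails if $j>k$. For $j=k$, it holds if and only if $\n$ is unramified or the nondegenerate part of $A'$ at $\n$ has determinant $(-1)^{r-k}$ up to squares.
\end{lemma}
\begin{proof}
Over $\Lambda/\sqrt{\n\Lambda}$, the matrix is congruent to $A^\circ\oplus0_j$ with $A^\circ$ invertible, and completions over this ring lift to $\Lambda$. If $j>k$, all completions are singular. If $j=k$, their determinants are $(-1)^k\det A^\circ$ times arbitrary norms. If $j<k$, pair the kernel with $j$ new basis vectors and adjust a remaining diagonal entry.
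\end{proof}

For $A'=A$, condition (R) is (i), and (L) is (ii) by Lemma~\ref{lem:local}. Assume (ii). Then $H/fH$ has constant fiber dimension $2g$ over the reduced ring $\Lambda/f$, so it is projective. For matrices $V,V'$ of size $2h\times2g$ and $Z$ of size $2g\times2g$, we have
\[\det\begin{pmatrix}A&V'\\V^*&Z\end{pmatrix}=(-1)^h\Delta_K\det(V^*A^{-1}V'-Z).\]
Modulo a prime containing $f$, the left side is independent of $Z$, and it is nonzero when the columns of $V$ and those of $V'$ are local bases of $H/fH$. Hence the form in (iii) is well defined and nonsingular, and (C) says that it takes the value $1$ on a decomposable vector. A projective module with trivial determinant over the one-dimensional ring $\Lambda/f$ is free. So (C) is equivalent to (iii).

Suppose $g_\Z(K)\leq g$. Let $B$ be as in (FL), but presenting $-\Bl$. Let $L_A$ and $L_B$ be the lattices of $A$ and $B$. The graph of an anti-isometry $L_A^\#/L_A\to L_B^\#/L_B$ defines an integral lattice $U\subset L_A^\#\oplus L_B^\#$ with $U/L_A\cong L_B^\#$. This gives a completion of $A$ with determinant $\det A/\det B=\delta$. Its signature is zero at $1$, and hence on all of $S^1$. So (R), (L) and (C) are necessary.

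From now on, assume that $A$ satisfies (R), (L) and (C). Put $F=(x-4)f$. As $f(1)=1$, we can fix a completion $\tilde A$ of $A$ with
\[\tilde A\equiv A\oplus I_g\oplus-I_g\pmod{x-4},\qquad\det\tilde A\equiv\delta\pmod F.\]
The signature of $\tilde A(\omega)$ vanishes at every zero $\omega\in S^1$ of $F$. For $\omega\neq1$ this follows from (R), because $A(\omega)$ has nullity $2g$, so that all its nonsingular completions have the same signature.

Call a Hermitian matrix \emph{compatible} if it has upper left block $A$, is congruent modulo $F$ to an upper left block of $\tilde A$, and satisfies (R). A compatible matrix satisfies (L) at all points containing $F$. Its determinant is $\pm1$ at $t=1$, and hence odd at $t=-1$.

\begin{lemma}\label{lem:rows}
There are a compatible matrix $A_1$ of size $2r-1$ and a prime $q\nmid\Delta_K(-1)$ such that:
\begin{itemize}
\item $A_1$ satisfies {\rm(L)} at all points except possibly $(q,x)$;
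\item $\det A_1=E_1E_2$ in $R$, where $E_1$ divides a power of $f$, and $E_2$ is squarefree and coprime to $\Delta_K$, with $v_q(E_2(-1))=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A'$ be compatible of size $2r-k$, where $k\geq2$. Suppose that it satisfies (L) and has corank less than $k$ at every irreducible $\pi\in R$ not dividing $f$. This holds for $A$, with $k=2g$. We construct
\[A'[w,y]=\begin{pmatrix}A'&w\\w^*&y\end{pmatrix}\]
with the same properties for $k-1$ if $k\geq3$, and with the properties in the lemma if $k=2$. Put $d=\det A'$. We will have $(w,y)\equiv(w_0,y_0)\bmod F$, where $(w_0,y_0)$ are the corresponding entries of $\tilde A$.

\emph{Step 1: a polynomial with prescribed signs.}
Let $Z_+$ and $Z_-$ be the closed subsets of $S^1$ on which $A'$ has exactly $r$ non-positive, respectively non-negative, eigenvalues. On $Z_+\cap Z_-$ the nullity is $k$, so $f$ vanishes there. Outside $Z_+\cup Z_-$, every $A'[w,y]$ satisfies (R). On $Z_\pm\setminus\{F=0\}$, condition (R) for $A'[w,y]$ persists when $\pm y$ increases. Where in addition $d\neq0$, it is equivalent to $\pm d\det A'[w,y]>0$, and so it holds for large $\pm y$.

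Condition (R) is open, and $A'[w_0,y_0]$ satisfies it at the zeros of $F$. Hence the nonzero polynomial $\phi=F^2d\det A'[w_0,y_0]$ has sign $\pm$ on $Z_\pm$ in a punctured neighborhood of these zeros. Write $\phi=\phi_1\phi_2$, where $\phi_1$ divides a power of $F$ and $\phi_2$ is coprime to $F$. The function equal to $\pm\sgn\phi_1$ on $Z_\pm\setminus\{F=0\}$ extends continuously to $Z_+\cup Z_-$, by $\sgn\phi_2$. By Weierstrass approximation, it is the sign of an element of $R$ that is nonzero at $t=-1$. Multiplying this element by $\phi_1$ gives $\psi\in FR$ with
\[\psi(-1)\neq0,\qquad\pm\psi>0\ \text{ on }Z_\pm\setminus\{F=0\}.\]

\emph{Step 2: the column.}
Let $\Sigma_1$ be the set of points not containing $F$ which contain $(x,d)$ or at which $A'$ has corank $k$. It is finite. At each of them, prescribe the residues of $w$ and $y$ according to a completion provided by (L).

For each irreducible $\pi\mid d\psi$ with $\pi\nmid F$, choose an unramified point $\n_\pi\ni\pi$ at which $A'$ has the same corank $j<k$ as at $\pi$. Take these points distinct, outside $\Sigma_1$, and not containing $F$. Prescribe $w$ and $y$ modulo $\n_\pi$ so that $A'[w,y]$ has corank $\max\{j-1,0\}\leq k-2$ there.

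Choose $w\equiv w_0\bmod F$ with all the prescribed residues. For each of the finitely many $\omega\in S^1$ with $d(\omega)=0\neq F(\omega)$, consider the complex vectors $v$ such that $A'(\omega)[v,y]$ satisfies (R) for some real $y$. They form a nonempty open cone, and $\omega\neq\pm1$. By interpolation and rational approximation, there is a vector $w'$ over $\Lambda$ such that each $(Fw')(\omega)$ lies in its cone. Adding a large and sufficiently divisible multiple of $Fw'$ to $w$, we arrange that each $w(\omega)$ does too.

\emph{Step 3: the corner.}
Consider the points not containing $F$ such that $(A'\mid w)$ has rank at most $2r-2k+1$ modulo some prime above them. This is a closed condition, which implies $d=0$ and fails at every $\n_\pi$. So there are finitely many such points. At those outside $\Sigma_1$, prescribe $y$ so that the corank of $A'[w,y]$ is at most that of $A'$. This is possible because a maximal nonzero minor of $A'$, bordered by the new row and column, is a nonconstant affine function of $y$.

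Let $N$ be a positive integer lying in all the points treated so far. Make the same prescription at each remaining point $(p,x)\not\ni F$ with $p\mid N\psi(-1)$. There $A'$ is invertible, so $A'[w,y]$ will be invertible too. Choose $y_1\equiv y_0\bmod F$ with all the prescribed residues, and put
\[y=y_1+TN\psi,\qquad T\in\mathbb{N}.\]
These $y$ have the same residues. By Steps 1 and 2, the open subsets of $S^1$ on which $A'[w,y]$ satisfies (R) increase with $T$ and cover $S^1$. So $A'[w,y]$ is compatible for large $T$.

The new matrix satisfies (L) on $\Sigma_1$ and at the points containing $F$. At all other points its corank is at most $k-1$, and at the ramified ones among them it is at most $1$. If $k\geq3$, Lemma~\ref{lem:local} gives (L) everywhere. In that case the corank at an irreducible $\pi\nmid f$ is at most $k-2$: use $\n_\pi$ if $\pi\mid d$, and note that it is at most $1$ otherwise. This is the inductive step.

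\emph{Step 4: the case $k=2$.}
Write $E=\det A'[w,y]=E_0+TN\psi d$. By the above, (L) can fail only at points $(p,x)$ with $p\mid E(-1)$ and $p\nmid(N\psi d)(-1)$. By Dirichlet's theorem, there are infinitely many $T$ for which
\[|E(-1)|=q\cdot\gcd\big(E_0(-1),(N\psi d)(-1)\big)\]
with $q$ prime. Let $E_1=\gcd(E_0,\psi d)$. Since $E_0(1)=\pm1$ and $E_0\notin\n_\pi$, all irreducible factors of $E_1$ divide $f$. The polynomials $E_2=E/E_1$ form a pencil without common factor, so all but finitely many are squarefree and coprime to $\Delta_K$. A large $T$ as above therefore has the required properties.
\end{proof}

Put $E=\det A_1$ and $\beta(w)=-w^*\adj(A_1)w$, so that $\det A_1[w,y]=yE+\beta(w)$. Note that $f\mid E$, since $A$ has corank $2g$ at each factor of $f$. We find the last column only up to a denominator.

\begin{lemma}\label{lem:last}
There are $w\in\Lambda^{2r-1}$ and $u\in R$ such that $\beta(w)\equiv\delta u^2\bmod E$, the element $u$ is coprime to $E$, and $(u,E,\Delta_K)=R$.
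\end{lemma}
\begin{proof}
The image of the trace $\Lambda\to R$ is $(2,x)$, which contains $1-E$. So there is $\theta\in\Lambda/E$ with $\theta+\bar\theta=1$. For $e\in R/E$ we have
\begin{equation}\label{eq:hensel}
(1+e)(1-e\theta)(1-e\bar\theta)\equiv1\pmod{e^2}.
\end{equation}
Choose a finite set $\Sigma\not\ni(q,x)$ of points on the curve $E_2=0$ that meets every irreducible component and includes all points containing $(E_2,\Delta_K)$. Let $I=(f)\cap\bigcap_{\n\in\Sigma}\n$, and choose $j\ge1$ with $I^j\subset(E_1)$. Using $\tilde A$, condition (L) and the Chinese remainder theorem, we find $w_1$ such that $b=\delta\beta(w_1)$ is $1$ modulo $I$. After rescaling $w_1$ repeatedly by~\eqref{eq:hensel}, we have $b\equiv1$ modulo $I^j+(E)$.

The ring $\mathcal K=\Q[x]/E_2$ is a product of number fields, and $b$ is a unit in it. We claim that $b$ is a norm from $\mathcal L=\Q[t^{\pm1}]/E_2$. Modulo $E$, the $2\times2$-minors of $\adj(A_1)$ vanish, so $\beta(w)\beta(w_1)$ is the norm of $w^*\adj(A_1)w_1$. Hence $b$ is a norm at a place of $\mathcal K$ as soon as $\delta\beta(w)$ is a nonzero norm for some local vector $w$.

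The polynomial $t^2-(x-2)t+1$ splits at finite places where $x$ is not integral, and at infinite places with $x\notin[0,4]$. At the other infinite places, (R) provides $w$ with $\delta\beta(w)>0$. Each remaining place lies over a point $\n\ni E_2$. If $\n\neq(q,x)$, then (L) provides $w$ with $\delta\beta(w)\equiv1\bmod\n$, and this is a local norm by iterating~\eqref{eq:hensel}. Only one place lies over $(q,x)$, because $v_q(E_2(-1))=1$. By Hilbert reciprocity, $b$ is a norm there as well. The Hasse norm theorem proves the claim.

Let $\hat\cO$ be the $I$-adic completion of $\Lambda/E_2$. It is an open subring of the product of the completions of $\mathcal L$ at the places over $\Sigma$, and $\hat\cO\cap\mathcal L=(1+I)^{-1}(\Lambda/E_2)$. By~\eqref{eq:hensel}, the equation $b\xi\bar\xi=1$ has a solution in $1+I^j\hat\cO$, and so in the open set $1+E_1\hat\cO$. Over each factor of $\mathcal K$, this equation defines a smooth conic with a rational point, which satisfies weak approximation. Hence there is a solution $\xi=1+E_1a/u$ with $a\in\Lambda$ and $u\in1+I$.

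Put $w=(u+E_1a)w_1$. Then $\beta(w)\equiv\delta u^2$ modulo $E_1$ and modulo $E_2$, hence modulo $E$. Every irreducible factor of $E$ lies in a point containing $I$, and every point containing $(E,\Delta_K)$ contains $I$. As $u\in1+I$, the other assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Only sufficiency remains. Equip $\Q(t)^{2r}$ with the form $A_1\oplus\langle\delta E\rangle$, and let $e$ be the last basis vector. Put
\[v=A_1^{-1}w+uE^{-1}e,\qquad L=\Lambda^{2r}+\Lambda v.\]
The square of $v$ is $(\delta u^2-\beta(w))/E\in R$, and $v$ pairs integrally with $\Lambda^{2r}$. So $L$ is integral. After inverting $E$, it is unimodular with the standard basis. After inverting $u$, it has the basis obtained by replacing $e$ by $v$, with Gram determinant $\delta u^2$. Hence the free lattice $U=L^\#$ agrees with $L$, and is unimodular, at all primes not containing $(u,E)$. These include all primes of height one, so $U$ is unimodular.

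The sublattice $L_A=\Lambda^{2h}$ is locally a direct summand of $U$. Away from $(u,E)$ this is seen from the two bases. At the other maximal ideals it holds because $\det A$ is a unit. Thus $L_A$ is a direct summand, and $L_B=L_A^\perp$ is free of rank $2g$. Orthogonal projection gives isomorphisms
\[L_A^\#/L_A\cong U/(L_A\oplus L_B)\cong L_B^\#/L_B,\]
whose composite reverses the sign of the pairing. So a Gram matrix $B$ of $L_B$ presents $-\Bl$. At $t=1$ we have $A(1)\oplus B(1)\cong A_1(1)\oplus\langle\delta E(1)\rangle=\tilde A(1)$, so $B(1)$ has signature zero. Apply (FL) to $-B$.
\end{proof}

\section{Proof of Proposition~\ref{prop:poly}}
We construct Seifert matrices by first choosing a rational form and then choosing a lattice in it, one prime at a time. The graphs $\cG$ and $\cG_p$ record the constraints that reciprocity puts on these choices.

\subsection*{Seifert spaces and lattices}
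Every Seifert matrix is $S$-equivalent to a nonsingular one~\cite{Tr}. For a nonsingular Seifert matrix $M$, put
\[J=M-M^T,\qquad S=M+M^T,\qquad s=J^{-1}S,\qquad z=\tfrac12(1+s).\]
This gives a \emph{Seifert space}: a vector space $W$ with a symplectic form $J$ and an invertible skew-adjoint operator $s$, and hence a symmetric form $S(a,b)=J(a,sb)$. The operator $t=(s-1)/(s+1)$ has characteristic polynomial $\Delta$ up to a unit of $\Q[t^{\pm1}]$, and
\[s=\frac{1+t}{1-t},\qquad z=\frac1{1-t},\qquad z+\bar z=1.\]
Conversely, a \emph{Seifert lattice}, that is, a $z$-stable lattice $\Gamma\subset W$ that is self-dual for $J$, carries the Seifert form $J(a,zb)$ of a knot. We identify the maximal ideals $\m\not\ni1-t$ of $\Lambda$ with the maximal ideals of $\Z[z]$ not containing $z\bar z$. Then $H/\m H\cong\Gamma/\m\Gamma$. A Seifert lattice exists if it exists over every $\Z_q$, and it can then be prescribed at finitely many primes.

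For a component $C$ of $\cG$ or $\cG_p$, let $W_C$ be the orthogonal summand of $W$ belonging to $\Delta_C$. Over $\Q_q$, the space $W$ is the orthogonal sum of the primary parts of the branches and of \emph{split} parts. A split part is the sum of two primary parts that are exchanged by the involution. Both are isotropic, so $S$ is hyperbolic on a split part.

Let $\cO\subset\Q_q[s]$ be a $\Z_q$-order that contains $z$ and is stable under the involution. Call a maximal ideal $P$ of $\cO$ \emph{inert} if $P=\bar P$ and the involution on $\cO/P$ is nontrivial. Choose an $\cO$-lattice $\Gamma\subset W\otimes\Q_q$ with $\Gamma\subset\Gamma^\#$, the dual being taken for $J$. For inert $P$, let $\partial_P\in\Z/2$ be the multiplicity of $\cO/P$ in a composition series of $\Gamma^\#/\Gamma$. It does not depend on $\Gamma$, because for $\Gamma_1\subset\Gamma$ the modules $\Gamma/\Gamma_1$ and $\Gamma_1^\#/\Gamma^\#$ are dual. The next lemma is standard; compare~\cite{St}.

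\begin{lemma}\label{lem:lattice}
If $\Gamma$ is maximal among the integral $\cO$-lattices, then $\Gamma^\#/\Gamma$ is the orthogonal sum of one copy of $\cO/P$ for each inert $P$ with $\partial_P\neq0$. In particular, a self-dual $\cO$-lattice exists if and only if all $\partial_P$ vanish.
\end{lemma}
\begin{proof}
The module $\Gamma^\#/\Gamma$ has no nonzero isotropic submodule. So it is an orthogonal sum of simple modules $\cO/P$ with $P=\bar P$. On each isotypic part, the pairing is the trace of an anisotropic skew-Hermitian form over the finite field $\cO/P$. For inert $P$, such a form has dimension at most one. Otherwise $2z=1$ in $\cO/P$, so the form is alternating and has dimension zero.
\end{proof}

The invariant $\partial_P$ is additive and vanishes on split parts, so only the branches lying over $P$ contribute to it. For $\cO=\Z_q[z]$, the inert ideals with such a branch are the centers in $\cG$ of characteristic $q$ other than $(q,t+1)$.

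\begin{lemma}\label{lem:even}
Suppose that $W$ has a Seifert lattice. Let $C$ be a component of $\cG$, or of $\cG_p$ with $p\neq q$, that does not contain $(q,t+1)$. Then $(W_C\otimes\Q_q,S)$ contains an even unimodular lattice. Consequently, for closed components $C$ of $\cG$, the signature of $S$ on $W_C$ is divisible by $8$.
\end{lemma}
\begin{proof}
Each $\partial_P$ of $W_C$ is zero or equals that of $W$. So $W_C\otimes\Q_q$ has a Seifert lattice, on which $S$ is even. This lattice is the orthogonal sum of a part where $s$ is invertible and a part where $s$ is topologically nilpotent. The form $S$ is unimodular on the first. The second spans a sum of split parts, where $S$ is hyperbolic. For closed $C$ we obtain an even unimodular lattice over $\Z$.
\end{proof}

\subsection*{Flips}
There is a knot with polynomial $\Delta$ for which $s$ is semisimple: take a connected sum of knots whose polynomials are irreducible in $R$. In a semisimple space, the part belonging to a factor $\pi$ in $\cG$ is an orthogonal sum of lines over $\mathcal L=\Q[t^{\pm1}]/\pi$, with $J(a,b)=\operatorname{Tr}(\gamma\bar ab)$ on each line. Let $\mathcal K\subset\mathcal L$ be the fixed field. The places of $\mathcal K$ that do not split in $\mathcal L$ correspond to the branches of $\pi$ and to its roots on the upper half circle. To \emph{flip} a line at such a place is to multiply $\gamma$ locally by a non-norm. We need three facts.
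\begin{enumerate}[(F1)]
\item Any finite collection of flips, with an even number for each $\pi$, is realized by a rational Seifert space that is locally unchanged at all other places.
\item A flip at a branch over an inert ideal $P$ changes $\partial_P$.
\item A flip at a branch over $\Q_p$ adds the anisotropic quaternary form to the Witt class of $S$ over $\Q_p$.
\end{enumerate}
For (F1), recall from class field theory that every finite set of nonsplit places of even size is the set where some element of $\mathcal K^\times$ is not a norm. Apply this to each line, adding a flip at one auxiliary branch of $\pi$ if the parity is wrong. The auxiliary flips cancel in pairs, since Hermitian forms over nonarchimedean local fields are classified by rank and determinant.

For (F2), the local quadratic extension is unramified, so we may take a uniformizer as the non-norm. This adds one copy of the residue field of the branch to $\Gamma^\#/\Gamma$. That field has odd degree over $\cO/P$, because its involution is nontrivial on $\cO/P$.

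Fact (F3) is Milnor's theorem that a flip preserves the determinant of the trace form and changes its Hasse invariant~\cite[Theorem~2.7]{Mi}.

We will also use that, in a connected graph, every finite set of vertices of even size is the boundary modulo $2$ of a finite set of edges.

\begin{proof}[Proof of Proposition~\ref{prop:poly}(1)]
For $\omega=e^{i\theta}$ with $0<\theta\leq\pi$, the form defining $\sigma_\omega$ is a positive multiple of $S-i\cot(\theta/2)J$. Let $\varphi_C(\omega)$ be the number of its non-negative eigenvalues on $W_C$, minus $\frac12\dim W_C$. Then $\frac12(\sigma_\omega+\eta_\omega)=\sum_C\varphi_C(\omega)$, summed over the components of $\cG$, and $\varphi_C=0$ near $\omega=1$. The eigenvalues can be chosen analytic in $\theta$. Their orders of vanishing at $\omega$ add up to the multiplicity of $\omega$ as a root of $\Delta_C$. So $\varphi_C(\omega)$ is at most the number of entries of $\Delta_C$ in the list up to and including $\omega$.

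Suppose that $C$ is closed and has $r_C\equiv2\bmod4$ entries. After its last root, $\varphi_C$ is divisible by $4$ by Lemma~\ref{lem:even}, so $\varphi_C\leq r_C-2$. At its last root, $\varphi_C\leq r_C-1$. Indeed, the value $r_C$ would force all vanishing eigenvalues to have simple zeros and to be negative just before the root. They would then be positive just after it, and $\varphi_C$ would remain $r_C$.

It follows that $\sum_C\varphi_C(\omega)$ is at most the total weight of the entries up to and including $\omega$, where the final entry is omitted if it equals $\omega$ and has weight $-1$. Thus $\sigma_\omega+\eta_\omega\leq2c(\Delta)$. The mirror image gives the same bound for $-\sigma_\omega+\eta_\omega$.

For the converse, start with a semisimple $W$ that has a Seifert lattice. The entries of the list correspond to mutually orthogonal real planes on which $S$ is definite, with signs $\epsilon_i$. Such a plane contributes $0$ to $\frac12(\sigma_\omega+\eta_\omega)$ before its root, $\max\{\epsilon_i,0\}$ at its root, and $\epsilon_i$ afterwards. So it suffices to make the $\epsilon_i$ equal to the weights, by real flips.

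Let $T$ be the set of factors that need an odd number of real flips. In a closed component, the sum of the $\epsilon_i$ is divisible by $4$. Hence $r_C$ is even, and the sum of the weights is divisible by $4$ too. So $T$ has an even number of vertices in each closed component. In the other components we achieve this by adding a vertex $(q,t+1)$ to $T$ if necessary. Choose a set of edges with boundary $T$, and flip these branches along with the real places. This is possible by (F1). No $\partial_P$ changes, by (F2), so the new space has a Seifert lattice.
\end{proof}

\subsection*{The ideal $(p,t+1)$}
Fix an odd prime $p$ and put $n=\ord_{(p,t+1)}\Delta$. Write $W\otimes\Q_p=W'\perp W''$, where the eigenvalues of $s$ have valuation less than $1$ on $W'$ and at least $1$ on $W''$. If $\Delta=\sum_{j\le d} b_jx^j$ with $b_d\ne0$, the characteristic polynomial of $s$ is
\[\sum_jb_j(2X)^{2j}(X^2-1)^{d-j}.\]
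Let $j$ be the index used to define $\ell_p(\Delta)$. Give $X$ and $p$ weight one and compare terms of least weight. This shows that $\dim W''=2j$, and that $\det(s|W')$ is $(-1)^{d-j}4^jb_j$ up to a factor in $1+p\Z_p$. Since $\det J$ is a square, we obtain
\begin{equation}\label{eq:newton}
n=v_p\det(s|W')+\dim W'',\qquad\operatorname{disc}(S|W')=b_j\in\Q_p^\times/(\Q_p^{\times})^2,
\end{equation}
where $\operatorname{disc}$ is the signed discriminant. The same holds for each $W_C$, and $\ell_p$ is multiplicative. Consider the order
\[\cO_p=\Z_p[s,p/s]\times\Z_p[s/p]\]
acting on $W'\perp W''$. Where $s$ is a unit, its local rings agree with those of $\Z_p[z]$. Its other maximal ideals correspond to points of $\mathbb{P}^1_{\F_p}$ via the reduction of $s/p$. Those at $0$ and $\infty$ have residue field $\F_p$ and are not inert. Thus the inert ideals of $\cO_p$ lying under a branch are the ends in $\cG_p$ of the branches over $\Q_p$, other than factors, $0$ and $\infty$.

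The following lemma is a simple case of the Newton--Hodge decomposition~\cite{Ka}.

\begin{lemma}\label{lem:blowup}
Let $\Gamma$ be a Seifert lattice over $\Z_p$. The corank of $S$ on $\Gamma/p\Gamma$ equals $n$ if and only if $\Gamma$ is $\cO_p$-stable.
\end{lemma}
\begin{proof}
The corank is the length of $\Gamma/(p\Gamma+s\Gamma)$. If $\Gamma$ is $\cO_p$-stable, then $\Gamma=\Gamma'\perp\Gamma''$ and $p\Gamma+s\Gamma=s\Gamma'\oplus p\Gamma''$. The length is then $n$ by~\eqref{eq:newton}.

Conversely, after an unramified extension of scalars there is a unit $a$ such that $\mu=s+ap$ has $v_p\det\mu=n$. If the corank is $n$, then $\mu\Gamma=p\Gamma+s\Gamma$, so $p/\mu$ preserves $\Gamma$. This operator is topologically nilpotent on $W'$ and has unit eigenvalues on $W''$. Hence $\Gamma=\Gamma'\oplus\Gamma''$. On $\Gamma'$ the operator $s/\mu=1-ap/\mu$ is invertible, so $p/s$ preserves $\Gamma'$. On $\Gamma''$ the operator $p/\mu$ is invertible, so $s/p$ preserves $\Gamma''$.
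\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}(2)]
A square matrix of corank $k$ modulo $\m$ has determinant in $\m^k$. So $\dim H/\m H\leq\ord_\m\Delta$, and $\nu\leq m+1$. We show that for each $\m\ni\Delta$ some knot has $\nu_\m\geq\ord_\m\Delta$.

First let $t+1\notin\m$, and let $q$ be the residue characteristic. Both sides are additive under connected sum, so we may assume that $\Delta$ is irreducible in $R$. Take the Seifert space of any knot with polynomial $\Delta$. Let $\cO$ be obtained from $\Z_q[z]$ by normalizing the local factors at $\m$ and $\bar\m$. If $\m\neq\bar\m$, there are no new inert ideals. If $\m=\bar\m$, the inert ideals $P$ over $\m$ correspond to the branches with center $\m$. They have odd residue degree over $\m$, and the other ideals over $\m$ come in conjugate pairs. Hence $\sum_P\partial_P=\partial_\m=0$. So (F1) allows us to flip exactly those branches with $\partial_P\neq0$.

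In both cases we obtain a Seifert lattice whose completion at $\m$ is isomorphic to the normalization of $\hat\Lambda_\m/\Delta$. The ideal $\m$ becomes principal in the normalization, and its colength there is the multiplicity of this reduced hypersurface ring, which is $\ord_\m\Delta$. So $\dim H/\m H=\ord_\m\Delta$.

Now let $\m=(p,t+1)$. Again take the Seifert space of any knot with polynomial $\Delta$. Let $\Gamma_0=\Gamma_0'\perp\Gamma_0''$ be a maximal integral $\cO_p$-lattice. If it is self-dual, Lemma~\ref{lem:blowup} finishes the proof. Otherwise, Lemma~\ref{lem:lattice} shows that $\Gamma_0'$ is self-dual and that
\[\Gamma_0^\#/\Gamma_0\cong\F_p[\tau]/\phi,\qquad\tau=s/p,\]
where $\phi$ is a product of distinct even irreducible polynomials, of total degree $2k>0$. For $a\in\F_p^\times$, define $\langle u,v\rangle$ to be $a$ times the coefficient of $\tau^{2k-1}$ in the remainder of $u(-\tau)v(\tau)$ modulo $\phi$. This form is symplectic, and $\tau$ is skew-adjoint. Nonsingular rank one skew-Hermitian forms over a finite field with nontrivial involution are all isometric. So, for any given $a$, we can choose the isomorphism above to carry $pJ\bmod p$ to $\langle\ ,\ \rangle$.

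The polynomials of degree less than $k$ form a Lagrangian. Its preimage $\Gamma=\Gamma_0'\perp\Gamma''$ is self-dual. It is a Seifert lattice, because $s=p\tau$ maps $(\Gamma_0'')^\#$ into $\Gamma_0''$. Modulo $p$, the form $S$ on $\Gamma''$ is the pullback of
\[\langle u,\tau v\rangle=(-1)^{k-1}a\,u_{k-1}v_{k-1},\]
where $u_{k-1}$ and $v_{k-1}$ are the coefficients of $\tau^{k-1}$. So it has rank one. On $\Gamma_0'$ the corank is $v_p\det(s|W')$. By~\eqref{eq:newton}, the total corank is $n-1$. For a suitable $a$ the nondegenerate part is not hyperbolic, and then $\nu_\m=n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}(3)]
The value $m+1$ can only occur at an ideal $(p,t+1)$ with $n=m$. Fix such a $p$; thus $n$ is even. All components below are components of $\cG_p$.

A quadratic form over $\Q_p$ can be written as $S_0\perp pS_1$ with $S_0$ and $S_1$ unimodular. Its \emph{residue} is the Witt class of $S_0\bmod p$, and this defines a homomorphism of Witt groups. The Witt classes of even rank over $\F_p$ form a group of order two, detected by the signed discriminant. Its nonzero element $\kappa$ is the residue of the anisotropic quaternary form. Let $\rho(W)$ be the residue of $S|W'$.

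On a self-dual $\cO_p$-lattice $\Gamma'\perp\Gamma''$, the form $S$ vanishes modulo $p$ on $\Gamma''$. On $\Gamma'$ it has the shape $S_0\perp pS_1$, since $p\Gamma'\subset s\Gamma'$. So $\rho(W)$ is the class of the nondegenerate part of $S\bmod p$. Call $W$ \emph{adapted} if it has a Seifert lattice that is $\cO_p$-stable at $p$. By Lemma~\ref{lem:blowup}, we must show that an adapted $W$ with $\rho(W)\neq0$ exists if and only if the two conditions in (b) hold for $p$.

We begin with three observations. In the first two, $U$ is any Seifert space over $\Q_p$ with polynomial $\Delta_C$ that has a self-dual $\cO_p$-lattice.

\smallskip\noindent
(O1) \emph{If $C\neq C_\infty$, then $\rho(U)$ is $0$ or $\kappa$, according as $\ell_p(\Delta_C)$ is $1$ or $-1$.}
No branch of $C$ ends at $\infty$. So $U'$ is a sum of split parts and of a part where $s$ is invertible on the lattice. Hence $S|U'$ has a unimodular lattice, and~\eqref{eq:newton} applies.

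\smallskip\noindent
(O2) \emph{If $C$ is closed, then $\rho(U)$ is the residue of $S$ on all of $U$.}
No branch of $C$ ends at $0$. So $U''$ is a sum of split parts and of a part where $S$ is $p$ times a unimodular form.

\smallskip\noindent
(O3) \emph{If $C$ is closed and $W$ has a Seifert lattice, then $S$ is hyperbolic on $W_C\otimes\Q_p$.}
For each component $D\neq C_\infty$, the valuation of $\det(s|W_D')$ is even, since only split parts contribute to it. The same is true for the summand of $W$ belonging to the nonsymmetric factors of $\Delta$. As $n$ is even, \eqref{eq:newton} shows that it is true for $C_\infty$ as well. On $W_C''$, the part with eigenvalues of valuation $1$ has even dimension, and the rest is split. So $\operatorname{disc}(S|W_C)$ has even valuation at $p$. By Lemma~\ref{lem:even}, it has even valuation at all other primes. Since $\Delta_C$ has no root on $S^1$, the signature of $S|W_C$ is zero. Thus the discriminant is a rational square. An even unimodular $\Z_q$-lattice of even rank and trivial discriminant is hyperbolic. So $S|W_C$ is hyperbolic at all places other than $p$, and hence also at $p$ by Hilbert reciprocity.

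\smallskip
Let $W$ be adapted. By Lemma~\ref{lem:lattice}, every $W_C\otimes\Q_p$ has a self-dual $\cO_p$-lattice. By (O2) and (O3), $\rho(W_C)=0$ for every closed $C$. With (O1), this gives the first condition in (b). Summing over the components also shows that
\begin{equation}\label{eq:closed}
\text{if $C_\infty$ is closed, then}\quad\rho(W)\neq0\iff\ell_p(\Delta/\Delta_{C_\infty})=-1.
\end{equation}
So both conditions are necessary.

Assume that they hold. Start with a semisimple $W$ that has a Seifert lattice. Let $T$ be the finite set of vertices with $\partial_P\neq0$ for the order $\cO_p$. We claim that $|T\cap C|$ is even for each closed $C\neq C_\infty$. Flip the local space $W_C\otimes\Q_p$ at one branch over each $P\in T\cap C$. The result $U$ has a self-dual $\cO_p$-lattice by (F2). By (O1) and our assumption, $\rho(U)=0$. By (O2), (O3) and (F3), $\rho(U)=|T\cap C|\,\kappa$. This proves the claim.

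In each other component, add $\infty$ or a free vertex to $T$ if this is needed to make the number of vertices even. Flip a set of edges with boundary $T$. If an added vertex is a factor, also make one real flip for that factor. By (F1) and (F2), we obtain an adapted space $W$.

If $C_\infty$ is closed, then $\rho(W)\neq0$ by~\eqref{eq:closed}. Suppose that $C_\infty$ is not closed and $\rho(W)=0$. Flip the edges of a simple path from $\infty$ to a free vertex, again adding a real flip if that vertex is a factor. The space remains adapted. The flipped branches belonging to $W'$ are the one ending at $\infty$, together with pairs of branches that meet at inert vertices. Their number is odd, so $\rho$ becomes $\kappa$ by (F3).
\end{proof}

\section{Proof of Proposition~\ref{prop:top}}
We tie many trefoils into the bands of a Seifert surface. This forces the Alexander module to die in the exterior of any surface of small genus, which is enough to produce a matrix as in (FL).

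Write $Y_K$ for the zero surgery on $K$. If $K$ bounds a locally flat surface of genus $g$, glue the product of a circle and a handlebody to its exterior. This gives a compact oriented $4$-manifold $X$ with boundary $Y_K$, such that $H_1(Y_K)\to H_1(X)$ is an isomorphism, $H_2(X)\cong\Z^{2g}$, and the intersection form is unimodular of signature zero; see~\cite[Section~5]{Ch1}. We use the following facts about the von Neumann invariant $\rho^{(2)}$.
\begin{itemize}
\item For a fixed closed $3$-manifold $Y$, the numbers $|\rho^{(2)}(Y,\phi)|$ are bounded independently of the homomorphism $\phi$ on $\pi_1Y$~\cite{CG}.
\item Let $D$ be a finite abelian $p$-group. Then any $D\rtimes\Z$ is amenable and lies in Strebel's class for $\F_p$~\cite[Lemma~6.8]{CO}. So, for $\phi\colon\pi_1X\to D\rtimes\Z$, the second $L^2$-Betti number is at most $\dim H_2(X;\F_p)$~\cite[Theorem~3.11]{Ch2}. Hence $|\rho^{(2)}(Y_K,\phi)|\leq2g$.
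\item Suppose that $K$ arises from $K_0$ by infection with knots $K_i$, and that $\phi$ is abelian on the exterior of each $K_i$, sending its meridian to an element of finite order $d_i$. Then $\phi$ induces $\phi_0$ on $\pi_1Y_{K_0}$, and
\[\rho^{(2)}(Y_K,\phi)=\rho^{(2)}(Y_{K_0},\phi_0)+\sum_i\frac1{d_i}\sum_{\omega^{d_i}=1,\ \omega\neq1}\sigma_\omega(K_i);\]
see~\cite[Lemma~2.3]{CHL} and~\cite[Lemma~8.7]{CO}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
Realize the matrix by a disc with $2h$ bands, with boundary $K_0$. Let $b$ bound $|\rho^{(2)}(Y_{K_0},\cdot)|$, and choose $N>b+2h$. Tie a sum of $N$ right-handed trefoils into each band, keeping the framings. The resulting knot $K$ has the same Seifert matrix. Put $g=\gt(K)\leq h$ and $Y=Y_K$, and let $X$ be as above.

We claim that $H=H_1(Y;\Lambda)\to H_1(X;\Lambda)$ is zero. The meridians of the bands generate $H$. If the claim fails, Krull's intersection theorem shows that one of them survives in a finite quotient $D=H_1(X;\Lambda)/\m^kH_1(X;\Lambda)$. Consider the associated map $\phi\colon\pi_1X\to D\rtimes\Z$. It sends the group of each companion exterior into $D$, so the infection formula applies, and some $d_i$ exceeds $1$. The signature function of the trefoil has constant sign. For a prime power $d>1$, it has absolute value $2$ at no fewer than half of the $d$-th roots of unity. Thus $2g\geq|\rho^{(2)}(Y,\phi)|\geq N-b>2h$, a contradiction.

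So $\partial\colon H_2(X,Y;\Lambda)\to H$ is onto. Let $L_0\subset L_1$ be the images of $H_2(X;\Lambda)$ and $H_2(X,Y;\Lambda)$ in the nonsingular Hermitian space $H_2(X;\Q(t))=H_2(X,Y;\Q(t))$. Up to a universal sign, $\Bl(\partial a,\partial a')$ is the intersection number of $a$ and $a'$ in this space, modulo $\Lambda$. As $\Bl$ is nonsingular, $\partial$ kills torsion, and $H\cong L_1/L_0$. By duality and the universal coefficient spectral sequence, $L_0^\#/L_1$ embeds, up to conjugation, in $\operatorname{Ext}^2_\Lambda(H_1(X;\Lambda),\Lambda)$. So it is finite.

Let $L=L_0^{\#\#}$. It is a free integral lattice with $L^\#=L_0^\#$. The map $H\to L^\#/L$ preserves the pairings up to the universal sign and has finite cokernel. Since $\Bl$ is nonsingular, it embeds $H$ as an orthogonal summand. The module $L^\#/L$ has projective dimension at most one, so it has no nonzero finite submodule. Hence $H\cong L^\#/L$, and a Gram matrix $B$ of $L$ presents $\pm\Bl$.

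Finally, $t-1$ is invertible on $H_1(X;\Lambda)$ because $H_1(X)=\Z$. The Milnor sequence therefore gives $H_2(X;\Lambda)/(t-1)\cong H_2(X)$. Lift a basis of $H_2(X)$. By Nakayama's lemma, the $2g$ lifts span $H_2(X;\Q(t))$. Their Gram matrix has the form $P^*BP$ with $P$ over $\Lambda$, and at $t=1$ it is nonsingular of signature zero. So $B$ has size $2g$ and $B(1)$ has signature zero. By (FL), $g_\Z(K)\leq g$.
\end{proof}

\section{Explicit example: two polynomials that agree modulo $9$}
Consider the irreducible Alexander polynomials
\begin{align*}
\Delta_1&=-t^2-2t+7-2t^{-1}-t^{-2}=9+2x-x^2,\\
\Delta_2&=-t^2-11t+25-11t^{-1}-t^{-2}=45-7x-x^2.
\end{align*}
Neither has a root on $S^1$. Both have order $2$ at $(3,t+1)$, and $m=2$ by the argument of Corollary~\ref{cor}. Condition (a) fails, and the only candidate in (b) is $p=3$, with $\ell_3(\Delta_1)=\ell_3(\Delta_2)=-1$. In both cases the eigenvalues of $s$ have $3$-adic valuations $0,0,1,1$. So $0$ and $\infty$ are isolated vertices of $\cG_3$.

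Since $\Delta_1(-1)=9$, the component of $\Delta_1$ is closed, and the first condition in (b) fails. The polynomial $\Delta_2$ has a branch with center $(5,t+1)$, because $5$ divides $\Delta_2(-1)$ exactly once. Its component is not closed, and (b) holds. Therefore
\[G(\Delta_1)=1\qquad\text{and}\qquad G(\Delta_2)=2.\]
Every knot with polynomial $\Delta_1$ bounds a locally flat punctured torus in $B^4$, while some knot with polynomial $\Delta_2$ does not.

\end{document}
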